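\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Omitting types and AF algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Approximation by finite-dimensional subalgebras is not preserved by ultrapowers of C*-algebras, so it cannot be axiomatized in the logic of metric structures (\cite{BYBHU}; see \cite[\S 6.1]{FHS}). Carlson, Cheung, Farah, Gerhardt-Bourke, Hart, Mezuman, Sequeira and Sherman showed in \cite{CCF} that it can be expressed by omitting types. This note gives a short, self-contained proof of their result.

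A C*-algebra is \emph{AF} if it is a direct limit of finite-dimensional C*-algebras, and \emph{UHF} if it is a direct limit of full matrix algebras. The connecting maps need not be unital. The following are Theorems~1 and~2 of \cite{CCF}; the logical terms are explained in \S\ref{S.types}.

\begin{theorem}\label{T.UHF}
Among separable C*-algebras, the UHF algebras are exactly those that omit every member of a certain countable family of types.
\end{theorem}

\begin{theorem}\label{T.AF}
Among separable C*-algebras, the AF algebras are exactly those that omit every member of a certain countable family of types.
\end{theorem}

The proof in \cite{CCF} begins by quoting the stability of the matrix unit relations (\cite{Bla}, \cite{Lor}). It then uses the theory of definable sets, together with an additional sort for the scalars, to express the distance from a tuple to the copies of a given finite-dimensional algebra. It ends by quoting the local characterizations of UHF and AF algebras (\cite{Gli}, \cite{Dix}, \cite{Bra}). The later accounts in \cite[\S 5.7]{FHL} and \cite{Lup} also quantify over systems of matrix units. The usual proof of stability orthogonalizes projections by induction and then corrects the partial isometries between them (see \cite[Chapter~III]{Dav}, and \cite{EGM} for a recent version with explicit moduli).

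Here matrix units are replaced by a single row. A *-homomorphism from $F\subseteq M_N(\bbC)$ into $A$ has the form $b\mapsto vbv^*$, where $v$ is a row over $A$ and $v^*v$ is a projection commuting with $F$. An approximate solution is corrected by one spectral projection and one polar decomposition, with no induction and no separate treatment of direct sums (Lemma~\ref{L.row}). The error is linear, so the distance we need is given exactly by a formula that can be written on one line (Proposition~\ref{P.dist}). Neither definable sets nor quantifiers over scalars appear. The same lemma quickly yields the local characterizations, and we include that argument as well. We assume only basic C*-algebra theory: continuous functional calculus and the fact that a finite-dimensional C*-algebra is a direct sum of full matrix algebras.

The individual devices are classical. Presenting $M_N(\bbC)$ by one column of its matrix units, and correcting approximate projections and partial isometries by functional calculus, are standard in the theory of stable relations (\cite{Lor}). Replacing a constrained infimum by a penalized one is the idea behind quantification over definable sets (\cite[\S 9]{BYBHU}, \cite[\S 2]{CCF}). The conjugation in Lemma~\ref{L.absorb} is the one used since Glimm and Bratteli. The simplification comes from correcting the whole row at once.

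\subsection*{A remark on conventions}
Neither C*-algebras nor *-homomorphisms are assumed to be unital, and the zero map is a *-homomorphism. We write $\tilde A$ for the unitization of $A$ and $A_{\leq 1}$ for its closed unit ball. The zero algebra is counted as both UHF and AF. To exclude it, add the type $\{\sup_{\|y\|\leq 1}\|y\|\leq 0\}$ to each family.

\section{Formulas and types}\label{S.types}

We use the syntax of \cite[\S 1]{CCF}. \emph{Formulas} are built from the expressions $\|t\|$, where $t$ is a complex *-polynomial, by applying continuous functions and taking infima and suprema over balls. We shall need only sums, maxima, positive multiples, and infima over the unit ball. The value of a formula $\phi(\bar x)$ at a tuple $\bar a$ in $A$ is written $\phi(\bar a)^A$.

An \emph{$n$-type} is a set of conditions $\phi(\bar x)\geq \lambda$ or $\phi(\bar x)\leq \lambda$, where $\lambda\geq 0$ and $\bar x=(x_1,\dots,x_n)$. An algebra $A$ \emph{realizes} the type if some $\bar a\in (A_{\leq 1})^n$ satisfies all of its conditions, and \emph{omits} it otherwise. No theorem of model theory will be used.

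\section{Rows and distance formulas}\label{S.rows}

Let $e_{ij}$ be the standard matrix units of $M_N(\bbC)$. A \emph{block algebra} is an algebra
\[
F=\spn\{e_{ij}: r(i)=r(j)\}\subseteq M_N(\bbC),
\]
given together with a map $r\colon\{1,\dots,N\}\to\{1,\dots,N\}$ such that $r\circ r=r$. Every nonzero finite-dimensional C*-algebra is isomorphic to a block algebra: write it in block diagonal form and let $r(i)$ be the first index in the block of $i$. A constant $r$ gives $M_N(\bbC)$.

Fix a block algebra $F$ and a C*-algebra $A$, and regard $F$ as a subalgebra of $M_N(\tilde A)$. For a row $v=(v_1,\dots,v_N)$ over $A$ and $b=(b_{ij})\in F$ we have
\[
v^*v=(v_i^*v_j)_{i,j}\in M_N(A),
\qquad
vbv^*=\sum_{i,j}b_{ij}v_iv_j^*\in A.
\]
Put $h_i=v_{r(i)}^*v_{r(i)}$ and $h=\diag(h_1,\dots,h_N)$. The positive matrix $h$ is constant along each block, so it commutes with $F$ for every choice of $v$. The quantifier-free formula
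\[
\Delta_F(v)=\sum_{i,j}\|v_i^*v_j-\delta_{ij}h_i\|+\sum_i\|h_i^2-h_i\|
\]
measures the failure of the relations $v^*v=h=h^2$. Since the norm of a matrix is at most the sum of the norms of its entries,
\begin{equation}\label{E.defect}
\|v^*v-h\|+\|h^2-h\|\leq\Delta_F(v).
\end{equation}

\begin{lemma}\label{L.row}
Let $F$ be a block algebra and $A$ a C*-algebra.
\begin{enumerate}
\item For every *-homomorphism $\pi\colon F\to A$ there is a row $v$ of contractions in $A$ such that $\Delta_F(v)=0$ and $\pi(b)=vbv^*$ for all $b\in F$.
\item For every row $v$ over $A$ with $\Delta_F(v)<1/4$ there is a *-homomorphism $\pi\colon F\to A$ such that $\|\pi(b)-vbv^*\|\leq 8\Delta_F(v)$ for all $b\in F_{\leq 1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $v_i=\pi(e_{i,r(i)})$. Then $h_i=\pi(e_{r(i),r(i)})$ is a projection, $v_i^*v_j=\delta_{ij}h_i$, and $v_iv_j^*=\pi(e_{ij})$ whenever $r(i)=r(j)$.

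(2) Since $\|h^2-h\|<1/4$, the spectrum of $h$ misses $1/2$. With $\chi$ the indicator function of $(1/2,\infty)$, the matrix $p=\chi(h)\in M_N(A)$ is therefore a projection commuting with $F$. For real $t$ we have $|t-\chi(t)|\leq 2|t^2-t|$, so \eqref{E.defect} gives
\[
\eta:=\|v^*v-p\|\leq 2\Delta_F(v)<1.
\]

Next take the polar decomposition of $vp$. The element
\[
s=(pv^*vp+1-p)^{1/2}\in M_N(\tilde A)
\]
commutes with $p$, and $\|s-1\|\leq\|s^2-1\|=\|p(v^*v-p)p\|\leq\eta$. Hence $s$ is invertible, and the row $w=vps^{-1}$ over $A$ satisfies
\[
w^*w=p,\qquad wp=w,\qquad ws=vp.
\]
The linear map $\pi(b)=wbw^*$ preserves adjoints. It is multiplicative because $\pi(b)\pi(b')=wbpb'w^*=wpbb'w^*=\pi(bb')$.

Finally, let $b\in F_{\leq 1}$. Since $b=pbp+(1-p)b(1-p)$, we have
\[
vbv^*-\pi(b)=w(sbs-b)w^*+v(1-p)\,b\,(1-p)v^*.
\]
The first term has norm at most $\|s-1\|(\|s\|+1)\leq 3\eta$. The second has norm at most
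\[
\|v(1-p)\|^2=\|(1-p)(v^*v-p)(1-p)\|\leq\eta.
\]
The total is at most $4\eta\leq 8\Delta_F(v)$.
\end{proof}

For $\bar b\in(F_{\leq 1})^n$ define
\[
\phi_{F,\bar b}(\bar x)=\inf_{\|v_1\|,\dots,\|v_N\|\leq 1}
\Bigl(\max_{k\leq n}\|x_k-vb_kv^*\|+8\Delta_F(v)\Bigr).
\]
The entries of each $b_k$ occur only as coefficients of a *-polynomial, so this is a formula in the sense of \S\ref{S.types}.

\begin{prop}\label{P.dist}
For every C*-algebra $A$ and every $\bar a\in(A_{\leq 1})^n$,
\[
\phi_{F,\bar b}(\bar a)^A=\inf_\pi\max_{k\leq n}\|a_k-\pi(b_k)\|,
\]
where $\pi$ ranges over the *-homomorphisms from $F$ to $A$.
\end{prop}

\begin{proof}
Lemma~\ref{L.row}(1) gives $\leq$. For $\geq$, fix a row $v$. We need $\pi$ such that
\[
\max_k\|a_k-\pi(b_k)\|\leq\max_k\|a_k-vb_kv^*\|+8\Delta_F(v).
\]
If $\Delta_F(v)<1/4$, Lemma~\ref{L.row}(2) provides it. Otherwise the right-hand side is at least $2$, and $\pi=0$ will do.
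\end{proof}

\section{Proofs of Theorem~\ref{T.UHF} and Theorem~\ref{T.AF}}\label{S.proofs}

We prove both theorems together. For Theorem~\ref{T.UHF} let $\cK$ consist of the algebras $M_N(\bbC)$, and for Theorem~\ref{T.AF} let it consist of all block algebras. A \emph{$\cK$-subalgebra} of $A$ is a C*-subalgebra that is zero or isomorphic to a member of $\cK$. Equivalently, it is the range of a *-homomorphism from a member of $\cK$ into $A$.

Say that $A$ is \emph{locally $\cK$} if for every finite $S\subseteq A$ and $\e>0$ some $\cK$-subalgebra $C$ satisfies $\dist(a,C)<\e$ for all $a\in S$. In the terminology of \cite{CCF}, these are the LM and the LF algebras, respectively. For $m,n\geq 1$ define the $n$-type
\[
\bt_{m,n}=\bigl\{\phi_{F,\bar b}(\bar x)\geq 1/m \;:\; F\in\cK,\ \bar b\in(F_{\leq 1})^n\bigr\}.
\]

\begin{thm}\label{T.local}
A C*-algebra, separable or not, is locally $\cK$ if and only if it omits $\bt_{m,n}$ for all $m,n\geq 1$.
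\end{thm}

\begin{proof}
By Proposition~\ref{P.dist}, $A$ omits all of these types if and only if every finite tuple of contractions in $A$ can be approximated arbitrarily well by a tuple of contractions in a $\cK$-subalgebra. By scaling, this implies that $A$ is locally $\cK$. For the converse, observe that if $\|a\|\leq 1$ and $\|a-y\|<\e$, then $y/(1+\e)$ is a contraction within $2\e$ of $a$.
\end{proof}

It remains to see that a separable, locally $\cK$ algebra is a direct limit of $\cK$-subalgebras. This is the theorem of Glimm, Dixmier and Bratteli mentioned in the introduction. Its essential step follows from Lemma~\ref{L.row}.

\begin{lemma}\label{L.absorb}
Suppose $A$ is locally $\cK$, $B$ is a $\cK$-subalgebra of $A$, $S\subseteq A$ is finite, and $\e>0$. Then some $\cK$-subalgebra $C\supseteq B$ satisfies $\dist(a,C)<\e$ for all $a\in S$.
\end{lemma}

\begin{proof}
Write $B=\pi(F)$ with $F\in\cK$, and let $v$ be the row given by Lemma~\ref{L.row}(1). Choose $\cK$-subalgebras $C_k$ such that $\dist(a,C_k)\to 0$ for all $a\in S\cup\{v_1,\dots,v_N\}$, and rows $v^{(k)}$ over $C_k$ converging to $v$. Then $\Delta_F(v^{(k)})\to 0$. For large $k$, Lemma~\ref{L.row}(2) applied in $C_k$ gives *-homomorphisms $\pi_k\colon F\to C_k$, and $\pi_k(b)\to vbv^*=\pi(b)$ for all $b\in F$. Consequently the elements
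\[
z_k=\sum_i\pi_k(e_{i,r(i)})\pi(e_{r(i),i})+(1-\pi_k(1_F))(1-\pi(1_F))
\]
of $\tilde A$ converge to $1$. For $e_{jl}\in F$ we have
\[
z_k\pi(e_{jl})=\pi_k(e_{j,r(j)})\pi(e_{r(j),l})=\pi_k(e_{jl})z_k.
\]
Thus $z_k\pi(b)=\pi_k(b)z_k$ for all $b\in F$, and taking adjoints shows that $z_k^*z_k$ commutes with $B$. The unitaries $u_k=z_k(z_k^*z_k)^{-1/2}$, defined for large $k$, therefore satisfy $u_k\pi(b)u_k^*=\pi_k(b)$, and they converge to $1$. Hence $u_k^*C_ku_k$ is a $\cK$-subalgebra of $A$ that includes $B$. For $a\in S$,
\[
\dist(a,u_k^*C_ku_k)\leq\|u_kau_k^*-a\|+\dist(a,C_k)\to 0,
\]
so $C=u_k^*C_ku_k$ works for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.UHF} and Theorem~\ref{T.AF}]
A direct limit of members of $\cK$ is locally $\cK$, so it omits every $\bt_{m,n}$ by Theorem~\ref{T.local}. Conversely, suppose that $A$ omits these types and has a dense sequence $(a_i)$. Then $A$ is locally $\cK$. Starting from $B_0=\{0\}$, Lemma~\ref{L.absorb} produces $\cK$-subalgebras $B_0\subseteq B_1\subseteq\cdots$ with $\dist(a_i,B_j)<1/j$ for $1\leq i\leq j$. Their union is dense, so $A$ is their direct limit.
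\end{proof}

In \cite{CCF} unital UHF algebras are defined as tensor products of full matrix algebras, and the proof covers this definition too. Such a product is a direct limit of full matrix algebras. Conversely, if the algebra $A$ above is unital, then for large $j$ the subalgebra $B_j$ contains an invertible element of $A$, and hence contains $1_A$. From then on, in the UHF case, $B_{j+1}$ is the tensor product of $B_j$ and its relative commutant, which is a full matrix algebra.

\section{Concluding remarks}

All the types $\bt_{m,n}$ are consistent. The algebra $C_0((0,1])$ has no nonzero projections, so by Proposition~\ref{P.dist} any $n$-tuple of its elements of norm one realizes $\bt_{m,n}$.

Proposition~\ref{P.dist} also shows that $\phi_{F,\bar b}(\bar a)^A$ is $1$-Lipschitz in $\bar a$ and in $\bar b$. The realizations of $\bt_{m,n}$ therefore do not change if the entries of the matrices $b_k$ are restricted to $\bbQ+i\bbQ$. Each type then consists of countably many conditions, given by existential formulas with a common modulus of continuity. This recovers the refinement in \cite[\S 5.7]{FHL} that separable UHF and AF algebras are definable by uniform families of existential formulas.

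Finally, let $A$ be unital and nonzero, and take $F=M_N(\bbC)$. By Proposition~\ref{P.dist}, the sentence $\phi_{F,1_F}(1)$ has value $0$ if $A$ contains a unital copy of $M_N(\bbC)$, and value $1$ otherwise. Glimm \cite{Gli} proved that a separable unital UHF algebra is determined up to isomorphism by the set of $N$ for which it contains such a copy. It follows that elementarily equivalent separable unital UHF algebras are isomorphic, which is the nontrivial direction of \cite[Theorem~3(1)]{CCF}.

\begin{thebibliography}{99}

\bibitem{BYBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge Univ. Press, 2008, pp.~315--427.

\bibitem{Bla}
B.~Blackadar, \emph{Shape theory for C*-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

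\bibitem{Bra}
O.~Bratteli, \emph{Inductive limits of finite dimensional C*-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{CCF}
K.~Carlson, E.~Cheung, I.~Farah, A.~Gerhardt-Bourke, B.~Hart, L.~Mezuman, N.~Sequeira, and A.~Sherman, \emph{Omitting types and AF algebras}, Arch. Math. Logic \textbf{53} (2014), 157--169; arXiv:1212.3576.

\bibitem{Dav}
K.~R. Davidson, \emph{C*-algebras by example}, Fields Institute Monographs, vol.~6, Amer. Math. Soc., 1996.

\bibitem{Dix}
J.~Dixmier, \emph{On some C*-algebras considered by Glimm}, J. Funct. Anal. \textbf{1} (1967), 182--203.

\bibitem{EGM}
C.~J. Eagle, I.~Goldbring, and T.~H. McNicholl, \emph{Computable $K$-theory for C*-algebras II: AF algebras}, preprint, 2026, arXiv:2602.06882.

\bibitem{FHL}
I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, and W.~Winter, \emph{Model theory of C*-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1324; arXiv:1602.08072.

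\bibitem{FHS}
I.~Farah, B.~Hart, and D.~Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505; arXiv:1004.0741.

\bibitem{Gli}
J.~G. Glimm, \emph{On a certain class of operator algebras}, Trans. Amer. Math. Soc. \textbf{95} (1960), 318--340.

\bibitem{Lor}
T.~A. Loring, \emph{Lifting solutions to perturbing problems in C*-algebras}, Fields Institute Monographs, vol.~8, Amer. Math. Soc., 1997.

\bibitem{Lup}
M.~Lupini, \emph{An invitation to model theory and C*-algebras}, Bull. Symb. Log. \textbf{25} (2019), 34--100; arXiv:1708.01828.

\end{thebibliography}

\end{document}
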